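\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\Sph}{\mathbf S}
\newcommand{\C}{\mathcal C}
\newcommand{\Radon}{\mathcal R}
\newcommand{\inrad}{\operatorname{inrad}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\WF}{\operatorname{WF}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\begin{document}

\title[The Archimedes Property]{The Archimedes Property without Convexity or Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that spheres are the only compact connected surfaces of finite area in Euclidean $3$-space from which parallel slabs of one fixed width cut off equal areas. The surface need only be topologically embedded. This extends theorems of Ghomi, Howard, and Lai, who assumed convexity or $\C^3$ regularity. If area is replaced by an arbitrary finite measure of full support, exactly the ellipsoids occur. We also prove the analogue for cylinders, in the full range of radii, for all convex hypersurfaces in $\R^4$ and for $\C^2$ convex hypersurfaces in odd dimensions. The proofs apply Kashiwara's watermelon theorem on the space of planes, and use the cohomology of Grassmannians to pass from cylinders to hyperplanes.
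\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a theorem of Archimedes, zones of equal height on a sphere have equal area. Converses were found by Blaschke \cite{blaschke} and Stamm \cite{stamm}, who needed slabs of all widths, and Ghomi \cite{ghomi} asked whether one width is enough. Lai \cite{lai} gave a positive answer for smooth closed surfaces whose slabs of width $h$ have area $2\pi h$. Ghomi, Howard, and Lai \cite{ghl} did so for closed surfaces which are either convex or $\C^3$, with the area allowed to depend on the direction. We show that neither convexity nor regularity is needed.

By a \emph{surface} we mean a compact connected $2$-manifold $\Gamma$, possibly with boundary, topologically embedded in $\R^3$. \emph{Area} is $2$-dimensional Hausdorff measure. A \emph{slab} of width $h$ is a closed region bounded by two parallel planes at distance $h$, and $\width(\Gamma)$ is the least width of a slab containing $\Gamma$. A finite positive measure with support $\Gamma$ has the \emph{slab property} for $h$ if it assigns the same mass to any two parallel slabs of width $h$ whose boundary planes all meet $\Gamma$. For the area measure of $\Gamma$ this is the \emph{slab-area property} of \cite{ghl}.

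\begin{theorem}\label{thm:main}
A surface $\Gamma\subset\R^3$ of finite area which has the slab-area property for some $0<h<\width(\Gamma)$ is a sphere.
\end{theorem}

This contains Theorems 1.1 and 1.2 of \cite{ghl}. It is a special case of a classification in which the measure is arbitrary:

\begin{theorem}\label{thm:measure}
Let $\mu$ be a probability measure whose support is a surface $\Gamma\subset\R^3$, and let $0<h<\width(\Gamma)$. Then $\mu$ has the slab property for $h$ if and only if it is the image of the normalized area measure of $\Sph^2$ under an invertible affine map. In particular $\Gamma$ is then an ellipsoid.
\end{theorem}

In $\R^n$ slabs are replaced by the cylinders
$C_r(x,E)\coloneqq\{y:|\pi_E(y-x)|\le r\}$,
where $\pi_E$ is orthogonal projection onto an $(n-2)$-dimensional subspace $E$; see \cite{cdh}. The boundary of a convex body $K$ has the \emph{cylinder-area property} for $r$ if, for each $E$, its area inside $C_r(x,E)$ is the same for all $x$ with $\pi_E(C_r(x,E))\subset\pi_E(K)$. It is shown in \cite[Thm.~7.1]{ghl} that this forces $K$ to be a ball when $r$ is less than the inradius of $K$. The range which corresponds to $h<\width(\Gamma)$, namely
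\begin{equation}\label{eq:range}
0<r<\inrad(\pi_E(K))\quad\text{for every }E,
\end{equation}
was left open in \cite[Note~7.4]{ghl}.

\begin{theorem}\label{thm:hd}
Let $\Gamma$ be the boundary of a convex body $K\subset\R^n$, with the cylinder-area property for some $r$ satisfying \eqref{eq:range}. Then $\Gamma$ is a sphere in each of the following cases:
\begin{enumerate}
\item[(a)] $n=4$;
\item[(b)] $n\ge5$ is odd and $\Gamma$ is $\C^2$;
\item[(c)] $n\ge6$ is even, $\Gamma$ is $\C^2$, and the orthogonal projection of $K$ onto at least one hyperplane has inradius greater than $r$.
\end{enumerate}
\end{theorem}

We do not know whether the $\C^2$ hypothesis in (b) and (c), or the last hypothesis in (c), can be removed.

The main new step toward Theorem~\ref{thm:measure} is to prove convexity without curvature (Section~\ref{sec:convex}). The difference between the Radon transform of $\mu$ and its translate by $h$ is locally supported on the epigraph of the support function. A segment in the boundary of the convex hull would crease this epigraph, and the crease would produce a singularity which no Radon transform of a compactly supported distribution can have.

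For convex surfaces we follow the plan of \cite{lai,ghl}: transport singularities through a distance $h$, and average a continuation of the Radon transform over all directions. We show that the transport argument of \cite[Sec.~5]{ghl} makes the Radon transform real analytic with no regularity assumption on $\Gamma$ or $\mu$ (Section~\ref{sec:proof}). Averaging then shows that it is constant in each direction (Section~\ref{sec:analytic}), and second moments identify the ellipsoid.

For Theorem~\ref{thm:hd} we again prove analyticity first, by new arguments (Section~\ref{sec:hd-regularity}). We then convert the condition on cylinders into a convolution equation in one variable (Section~\ref{sec:hd-proof}). This uses a form of Gelfand, Graev, and Shapiro \cite{ggs} together with a cup product.

\begin{note}
The hypotheses of Theorem~\ref{thm:main} cannot be dropped. For $1<h<2$, the union of $\Sph^2$ with any smooth surface inside the concentric ball of radius $h-1$ has the slab-area property, so connectedness is needed. For $h=\width(\Gamma)$, all surfaces of constant width have the property.

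For larger widths, let $h>2$, choose a small $\theta_0>0$, and let $\Gamma$ bound the unit neighborhood of a segment of length $L\coloneqq(h-2)/\cos\theta_0$. Then $\width(\Gamma)=2$, and $h$ is less than the diameter. The slabs in question have normals at angles $\theta\le\theta_0$ to the segment, and omit two caps of total depth $L(\cos\theta-\cos\theta_0)$. For small $\theta_0$ these caps lie in the hemispherical ends, so $\Gamma$ has the slab-area property.
\end{note}

\section{Singular Directions}\label{sec:singular}

Throughout, $\mu$ is a finite positive measure on $\R^n$ with compact support $\Gamma$, and $K$ is the convex hull of $\Gamma$. For $u\in\Sph^{n-1}$ put $\phi_u(y)\coloneqq\langle y,u\rangle$ and $p(u)\coloneqq\max_K\phi_u$, and let $P_u$ be orthogonal projection onto $u^\perp$. For $s\ge0$ set
$$
D_s\coloneqq\{(u,t):-p(-u)+s<t<p(u)-s\},\qquad D\coloneqq D_0.
$$
Thus $D$ is the set of hyperplanes $\{\phi_u=t\}$ which meet $\interior(K)$. The \emph{Radon transform} of a compactly supported distribution $f$ is the distribution on $\Sph^{n-1}\times\R$ given by $\Radon f(u,\cdot)\coloneqq(\phi_u)_*f$. Its \emph{$2$-plane transform} is given by the push-forwards $(\pi_E)_*f$. We write $\omega$ for the area measure of the sphere of radius $r$ about the origin.

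As in \cite{ghl}, a nonzero covector $\xi$ is \emph{singular} for $f$ at $x$ if $(x,\xi)$ lies in the analytic wave front set $\WF_A(f)$. A distribution is real analytic exactly where it has no singular covectors; in particular these occur only on its support. If $f$ is real, then $-\xi$ is singular whenever $\xi$ is. We use the rules of \cite[Secs.~8.4--8.6]{hormander} for pull-backs, push-forwards, convolutions, and elliptic operators, and the next two facts.

\begin{lemma}[H\"ormander, Kashiwara {\cite[Thm.~8.5.6, Cor.~9.6.8]{hormander}}]\label{lem:watermelon}
Let $f$ be a real distribution on a real analytic manifold, and $x\in\supp f$. Let $\ell$ be a real analytic function whose restriction to $\supp f$ has a local extremum at $x$, with $\nu\coloneqq d\ell(x)\ne0$. Then $\nu$ is singular at $x$. If $\xi$ is also singular at $x$, then so is every nonzero element of $\spn\{\nu,\xi\}$.
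\end{lemma}

\begin{lemma}\label{lem:WF}
Let $f$ be a real compactly supported distribution on $\R^n$.
\begin{enumerate}
\item[(i)] $\WF_A(\Radon f)$ consists of the covectors $(u,\phi_u(y);-\tau P_uy,\tau)$, where $\tau\ne0$ and $u$ is singular for $f$ at $y$.
\item[(ii)] If the $2$-plane transform of $f$ vanishes near a plane $P$, then no vector orthogonal to $P$ is singular for $f$ at a point of $P$.
\item[(iii)] If a unit vector $u$ is singular for $f$ at exactly one of the points $x\pm ru$, then it is singular for $f*\omega$ at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a transform which integrates over an analytic double fibration. Its singular covectors all arise from those of $f$ through the canonical relation \cite[Thm.~8.5.5]{hormander}. Conversely, suppose that the canonical relation projects to the cotangent bundle of the family of submanifolds by an injective immersion. Then each singular covector of $f$ makes the related covectors singular for the transform. This is \cite[Thm.~1.2]{mst}, which extends \cite{bq}.

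For planes of any dimension, written as graphs $x''=z+Ax'$, the covector in the variables $(z,A)$ is $(\zeta,\zeta\otimes x')$. It determines $\zeta$ and $x'$ analytically, so the condition holds. This gives (i) and (ii). For spheres of radius $r$, the condition holds on any ball of radius less than $r$. To get (iii), write $f=f_1+f_2$, where $f_1$ agrees with $f$ near the singular point and is supported in such a ball about it. Then $u$ is singular at $x$ for $f_1*\omega$ and not for $f_2*\omega$.
\end{proof}

When $\Gamma=\partial K$, Lemma~\ref{lem:watermelon} applies to $\mu$ with any outward supporting normal $\nu$ of $K$. We call a unit vector $u$ which is singular for $\mu$ at $y$ \emph{oblique} if $(u,\phi_u(y))\in D$, that is, if neither $u$ nor $-u$ is a supporting normal at $y$.

\section{Convexity}\label{sec:convex}

In this section $n=3$, $\Gamma$ is connected, and $\mu$ has the slab property for some $0<h<\width(\Gamma)$. Put
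$$
G(u,t)\coloneqq\Radon\mu(u,t-h)-\Radon\mu(u,t)=-\partial_t\,\mu(\{t-h\le\phi_u\le t\}).
$$
Since $\Gamma$ is connected, every plane which meets $K$ meets $\Gamma$. So the slab property gives
\begin{equation}\label{eq:periodic}
G=0\quad\text{on the open set}\quad -p(-u)+h<t<p(u).
\end{equation}

\begin{proposition}\label{prop:convex}
$K$ is strictly convex and $\partial K\subset\Gamma$. If $\Gamma$ is a surface, then $\Gamma=\partial K$.
\end{proposition}

\begin{proof}
The measure $\Radon\mu$ is the push-forward of $du\times\mu$ under the map $(u,y)\mapsto(u,\phi_u(y))$. Its support is therefore the image of $\Sph^2\times\Gamma$, which is $\overline D$.

Fix $\nu\in\Sph^2$ and put $x\coloneqq(\nu,p(\nu))$. Since $h<\width(\Gamma)$, we have $(\nu,p(\nu)-h)\in D$. So near $x$ the distribution $G$ vanishes for $t<p(u)$, by \eqref{eq:periodic}. For $t>p(u)$ it equals $\Radon\mu(u,t-h)$, which has full support there. Hence
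$$
\supp G=\{t\ge p(u)\}\quad\text{near }x.
$$

Suppose that $y_0\ne y_1$ are points of $K$ with $\phi_\nu(y_i)=p(\nu)$. The functions $\ell_i(u,t)\coloneqq t-\phi_u(y_i)$ are real analytic, vanish at $x$, and are nonnegative on $\supp G$ near $x$. By Lemma~\ref{lem:watermelon}, both covectors $d\ell_i(x)=(-P_\nu y_i,1)$ are singular for $G$ at $x$, and so is their difference $(y_1-y_0,0)$. But by Lemma~\ref{lem:WF}(i), neither $\Radon\mu$ nor its translate has a singular covector with last component zero. This contradiction shows that $K$ is strictly convex. So every point of $\partial K$ is extreme, and belongs to $\Gamma$.

If $\Gamma$ is a surface, then invariance of domain, applied in the double of $\Gamma$ when it has boundary, shows that the topological sphere $\partial K$ is open in $\Gamma$. It is also closed, and $\Gamma$ is connected.
\end{proof}

\section{The Real Analytic Case}\label{sec:analytic}

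Here $n\ge3$, $\Gamma=\partial K$, and $0<2r<\width(\Gamma)$. Put $k\coloneqq n-2$, let $\Lambda\coloneqq(-\partial_t^2)^{1/2}$, and set
$$
g\coloneqq\Lambda^{k-1}\Radon\mu,\qquad b(t)\coloneqq(r^2-t^2)^{(k-1)/2}\,\mathbf 1_{(-r,r)}(t).
$$
Then $\Radon\omega$ is a positive multiple of $b$. By the Fourier slice theorem \cite[Chap.~I]{helgason}, the Newtonian potential $U\coloneqq|x|^{2-n}*\mu$ satisfies
\begin{equation}\label{eq:U}
U(x)=c_n\int_{\Sph^{n-1}}g(u,\phi_u(x))\,du,\qquad c_n>0,
\end{equation}
in the sense of distributions.

\begin{lemma}\label{lem:g}
If $\mu$ has no oblique singular directions, then $g$ is real analytic on $D$.
\end{lemma}

\begin{proof}
The kernel of $\Lambda^{k-1}\Radon$ is $(\Lambda^{k-1}\delta)(t-\phi_u(y))$, and $\Lambda^{k-1}\delta$ is real analytic away from $0$. So the analytic wave front set of the kernel is conormal to $\{t=\phi_u(y)\}$. Hence $g$ is real analytic at $(u,t)$ unless $u$ is singular for $\mu$ at a point of the hyperplane $\{\phi_u=t\}$.
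\end{proof}

The next result adapts \cite[Prop.~3.2]{ghl}. Periodic continuation is replaced by the classical expansion of a mean periodic function, cf.\ \cite{schwartz}. Convolutions are taken in $t$.

\begin{proposition}\label{prop:analytic}
If $g$ is real analytic on $D$ and $\partial_tg*b=0$ on $D_r$, then $\partial_tg=0$ on $D$, and $U$ is constant on $\interior(K)$.
\end{proposition}

\begin{proof}
The Fourier transform $\hat b(\xi)$ is a multiple of $J_{k/2}(r\xi)/\xi^{k/2}$. We recall some properties of Bessel functions \cite[Chaps.~VII, XV]{watson}. The zeros $\lambda_j=-\lambda_{-j}$, $j\ne0$, of $\hat b$ are real, simple, and nonzero, with $\lambda_j\sim\pi j/r$. Moreover $|\hat b'(\lambda_j)|\ge c|\lambda_j|^{-(k+1)/2}$, and $|\hat b(\xi)|\ge c|\xi|^{-(k+1)/2}$ on a sequence of circles about $0$ whose radii tend to infinity. So the residue theorem yields a polynomial $Q$ with
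$$
\frac1{\hat b(\xi)}=Q(\xi)+\sum_j\frac{\xi^{n}}{\lambda_j^{n}\,\hat b'(\lambda_j)(\xi-\lambda_j)}.
$$
The functions $b_j(t)\coloneqq i\int_{-\infty}^te^{i\lambda_j(t-s)}b(s)\,ds$ are uniformly bounded, are supported in $[-r,r]$, and satisfy $(-i\partial_t-\lambda_j)b_j=b$. Multiplying the last display by $\hat b$ thus gives
\begin{equation}\label{eq:delta}
\delta=Q(-i\partial_t)b+\sum_j\frac{(-i\partial_t)^{n}b_j}{\lambda_j^{n}\,\hat b'(\lambda_j)}.
\end{equation}

Put $v\coloneqq\partial_tg$ and $t_u\coloneqq(p(u)-p(-u))/2$. The set $\{|t-t_u|\le r\}$ is a compact subset of $D$. So for some $\varepsilon>0$, the functions $v(u,\cdot)$ extend holomorphically to the complex $4\varepsilon$-neighborhood of $[t_u-r,t_u+r]$, with a uniform bound. On the disk $|t-t_u|<4\varepsilon$ we have $v*b=0$. Hence there
$$
(v*b_j)(u,t)=\hat b'(\lambda_j)\,a_j(u)\,e^{i\lambda_jt}
$$
for some continuous functions $a_j$. Evaluating at $t=t_u\pm3i\varepsilon$ gives $|a_j|\le Ce^{-2\varepsilon|\lambda_j|}$. Now convolve \eqref{eq:delta} with $v$. We obtain
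$$
v(u,t)=\sum_ja_j(u)e^{i\lambda_jt}
$$
for $t$ near $t_u$, and hence on $D$ by analyticity. Since $v(-u,-t)=-v(u,t)$, we have $a_{-j}(-u)=-a_j(u)$.

The function
$$
V(x)\coloneqq\sum_j\lambda_j\int_{\Sph^{n-1}}a_j(u)e^{i\lambda_j\phi_u(x)}\,du
=2\sum_{j>0}\lambda_j\int_{\Sph^{n-1}}a_j(u)e^{i\lambda_j\phi_u(x)}\,du
$$
is real analytic on $\R^n$. By \eqref{eq:U}, on $\interior(K)$ it is a multiple of $\Delta U$, which vanishes there. So $V\equiv0$. But $V$ is the Fourier transform of a finite measure whose density on the sphere of radius $\lambda_j$ is a nonzero multiple of $a_j$. Hence all $a_j$ vanish and $v=0$. By \eqref{eq:U}, $U$ is constant on $\interior(K)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:measure}}\label{sec:proof}

Let $\mu$ be as in Theorem~\ref{thm:measure}, with the slab property for $h$. By Proposition~\ref{prop:convex}, $\Gamma=\partial K$. From \eqref{eq:periodic} and Lemma~\ref{lem:WF}(i) we get the transport rule of \cite[Lem.~5.5]{ghl}:
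\begin{itemize}
\item[$(*)$] If $u$ is singular at $y$, $q=y\pm hu$, and the planes orthogonal to $u$ through $y$ and $q$ both meet $\interior(K)$, then $u$ is singular at $q$. In particular $q\in\Gamma$.
\end{itemize}
The two-parameter family in the next proof also comes from \cite[Sec.~5]{ghl}, where $\Gamma$ is first shown to be $\C^1$. We note that a supporting normal is orthogonal to every differentiable curve in $K$ which passes through its base point.

\begin{proposition}\label{prop:oblique}
$\mu$ has no oblique singular directions.
\end{proposition}

\begin{proof}
Suppose there is one at $y$, and let $\nu$ be a supporting unit normal at $y$. By Lemma~\ref{lem:watermelon}, there is a unit vector $e\perp\nu$ such that all $u_\theta\coloneqq\cos\theta\,\nu+\sin\theta\,e$ are singular at $y$, and one of them is oblique. The continuous function $p(u_\theta)-\langle y,u_\theta\rangle$ vanishes at $0$ and is positive somewhere. So on some open interval $I$ it takes values in $(0,\width(\Gamma)-h)$. By $(*)$, for $\theta\in I$ the point $q_\theta\coloneqq y-hu_\theta$ lies in $\Gamma$, and $u_\theta$ is oblique there.

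Put $w\coloneqq\nu\times e$. A supporting normal at $q_\theta$ is orthogonal to $u_\theta'$, so it lies in $\spn\{u_\theta,w\}$, and it is not parallel to $u_\theta$. By Lemma~\ref{lem:watermelon}, all
$$
v_{\theta,\varphi}\coloneqq\cos\varphi\,u_\theta+\sin\varphi\,w
$$
are singular at $q_\theta$. Fix $\theta_0\in I$. The hypothesis on the planes in $(*)$ is open. So for $(\theta,\varphi)$ near $(\theta_0,0)$, the point
$$
Y(\theta,\varphi)\coloneqq q_\theta+hv_{\theta,\varphi}=y+h\bigl((\cos\varphi-1)u_\theta+\sin\varphi\,w\bigr)
$$
lies in $\Gamma$, and $v_{\theta,\varphi}$ is oblique there. But for small $\varphi\ne0$, $Y$ is an immersion with unit normal $v_{\theta,\varphi}$. Hence one of $\pm v_{\theta,\varphi}$ is a supporting normal, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Put $r\coloneqq h/2$. Since $k=1$, we have $g=\Radon\mu$, and \eqref{eq:periodic} says that $\partial_tg*b=0$ on $D_r$. By Proposition~\ref{prop:oblique}, Lemma~\ref{lem:g}, and Proposition~\ref{prop:analytic}, $\Radon\mu$ is independent of $t$ on $D$. Since $(\phi_u)_*\mu$ depends weakly continuously on $u$, it has constant density on $(-p(-u),p(u))$ for every $u$. It has no atoms at the endpoints, for otherwise an outermost slab would have more mass than an interior one. So it is the uniform distribution on this interval.

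We finish by comparing moments, as in Boman's characterization of ellipsoids \cite{boman}. Move the barycenter of $\mu$ to the origin. Then $p(-u)=p(u)$ and
$$
p(u)^2=3\int\langle y,u\rangle^2\,d\mu(y)=|Au|^2
$$
for a positive definite symmetric matrix $A$. Let $\sigma$ be normalized area on $\Sph^2$. By the theorem of Archimedes, $(\phi_u)_*A_*\sigma$ is also uniform on $[-|Au|,|Au|]$. So $\mu$ and $A_*\sigma$ have the same Fourier transform, and coincide. The same computation proves the converse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A nonempty open subset of $\Gamma$ has topological dimension $2$, and hence positive area \cite[Chap.~VII]{hw}. So normalized area has support $\Gamma$, and after a translation it equals $A_*\sigma$ as above. Therefore the area Jacobian $\det A\cdot|A^{-1}v|$ of $A$ at $v\in\Sph^2$ is constant. Thus $A$ is a multiple of the identity.
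\end{proof}

\section{Regularity in Higher Dimensions}\label{sec:hd-regularity}

From now on $\Gamma$, $K$, and $r$ are as in Theorem~\ref{thm:hd}, $\mu$ is the area measure of $\Gamma$, $k\coloneqq n-2$, and $h\coloneqq2r$. For each $k$-dimensional subspace $E$, let
$$
O_E\coloneqq\{z\in E:\phi_v(z)<p(v)-r\text{ for all unit }v\in E\}.
$$
We call the $2$-planes $z+E^\perp$, $z\in O_E$, \emph{admissible}. They form an open set. By \eqref{eq:range} the convex sets $O_E$ are nonempty. So $h<\width(\Gamma)$, and a partition of unity yields a smooth choice $z(E)\in O_E$.

Put $F\coloneqq\mu*\omega$. The Archimedean projection property of the sphere \cite{cdh} states that $(\pi_E)_*\omega$ is $2\pi r$ times the indicator function of the ball of radius $r$ in $E$. Hence
\begin{equation}\label{eq:constant}
(\pi_E)_*F(z)=2\pi r\,\mu(C_r(z,E))\quad\text{is constant on }O_E.
\end{equation}

Call a pair $(y,u)$, $u\in\Sph^{n-1}$, a \emph{chord} if $u$ is singular for $\mu$ at $y$, and $y-ru$ lies on an admissible plane orthogonal to $u$. The second condition is open. The point $q\coloneqq y-hu$ is the \emph{far end} of the chord.

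\begin{lemma}\label{lem:chord}
If $(y,u)$ is a chord, then so is $(q,-u)$, and $u$ is oblique at both $y$ and $q$. If $\nu$ is a supporting normal at $y$, then $(y,v)$ is a chord for all unit $v\in\spn\{u,\nu\}$ near $u$, and $P_u\nu$ is orthogonal to every supporting normal at $q$.
\end{lemma}

\begin{proof}
By \eqref{eq:constant}, the $2$-plane transform of $\Delta F$ vanishes on admissible planes. By Lemma~\ref{lem:WF}(ii) and ellipticity of $\Delta$, $u$ is not singular for $F$ at $x\coloneqq y-ru$. So it is singular for $\mu$ at $q$, by Lemma~\ref{lem:WF}(iii). It is oblique at both ends because $(u,\phi_u(x))\in D_r$. Next, the pairs $(y,v)$ are chords by Lemma~\ref{lem:watermelon}. Their far ends trace a curve in $\Gamma$ whose tangent at $q$ is parallel to $P_u\nu$.
\end{proof}

\begin{lemma}\label{lem:exists}
If $\mu$ has an oblique singular direction, then there is a chord.
\end{lemma}

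\begin{proof}
As before, there are $y\in\Gamma$, a supporting unit normal $\nu$ at $y$, and a unit vector $e\perp\nu$ such that all $u_\theta\coloneqq\cos\theta\,\nu+\sin\theta\,e$ are singular at $y$. Choose orthonormal vectors $w,w'$ orthogonal to $\nu$ and $e$. Consider the pairs $(\theta,\ell)$, where $\theta\in[0,\pi]$ and $\ell$ is a line through the origin orthogonal to $w$ and $u_\theta$. They form a compact $k$-manifold with boundary. The spaces $E\coloneqq w^\perp\cap\ell^\perp$ contain $u_\theta$ and form a vector bundle of rank $k$ over it. This bundle has the sections
$$
\sigma\coloneqq\pi_E(y-ru_\theta)-z(E),\qquad\sigma_0\coloneqq\cos\theta\,u_\theta+\pi_Ew'.
$$
Since $\langle z(E),\nu\rangle<p(\nu)-r$ whenever $\nu\in E$, the $u_\theta$-component of $\sigma$ is positive at $\theta=0$ and negative at $\theta=\pi$. The same holds for $\sigma_0$. So the linear homotopy between them has no zeros on the boundary. The section $\sigma_0$ has exactly one zero, at $(\pi/2,\R w')$, and it is nondegenerate. Counting zeros modulo $2$ shows that $\sigma$ vanishes somewhere. There $y-ru_\theta\in z(E)+E^\perp$, so $(y,u_\theta)$ is a chord.
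\end{proof}

It remains to rule out chords. We do this separately under the two hypotheses.

\begin{proposition}\label{prop:C2}
If $\Gamma$ is $\C^2$, there are no chords.
\end{proposition}

\begin{proof}
Suppose there is a chord at $y$. Let $\nu(\cdot)$ be the outward unit normal, and $S\coloneqq h\,d\nu_y$, which is positive semidefinite. For a unit tangent vector $e$ at $y$, put
$$
\xi_t\coloneqq e+t\nu(y),\qquad\lambda_t\coloneqq\sqrt{1+t^2},\qquad u_t\coloneqq\xi_t/\lambda_t.
$$
For a suitable $e$, the pairs $(y,u_t)$ are chords for all $t$ in an open interval $I$. Let $q_t$ be their far ends, and $w_t$ be the unit vector along $P_{u_t}\nu(q_t)$. By Lemma~\ref{lem:chord}, $w_t$ is orthogonal to $e$ and $\nu(y)$.

Fix $s,t\in I$, and for small $\varphi$ put
$$
v\coloneqq\cos\varphi\,u_t+\sin\varphi\,w_t,\qquad y_\varphi\coloneqq q_t+hv,\qquad\xi\coloneqq\lambda_tv+(s-t)\nu(y_\varphi).
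$$
By Lemma~\ref{lem:chord}, $(y_\varphi,v)$ is a chord. By Lemma~\ref{lem:watermelon}, $\xi$ is singular at $y_\varphi$. Since $\xi=\xi_s$ when $\varphi=0$, the pair $(y_\varphi,\xi/|\xi|)$ is a chord too. Its far end traces a curve in $\Gamma$ through $q_s$, with velocity
$$
hw_t-\frac h{\lambda_s}P_{u_s}\bigl(\lambda_tw_t+(s-t)Sw_t\bigr).
$$
This vector is orthogonal to $u_s$ and to $\nu(q_s)$, and hence to $w_s$. It follows that
\begin{equation}\label{eq:symmetric}
\langle w_s,(\lambda_t-tS)w_t\rangle=\langle w_t,(\lambda_s-sS)w_s\rangle.
\end{equation}

Let $W$ be the span of all $w_t$, with basis $w_{t_1},\dots,w_{t_m}$, and let $S_W\ge0$ be the compression of $S$ to $W$. Define $T\colon W\to W$ by $Tw_{t_i}\coloneqq(\lambda_{t_i}-t_iS_W)w_{t_i}$. By \eqref{eq:symmetric}, $T$ is symmetric. Using \eqref{eq:symmetric} again, with $s=t_i$, gives $Tw_t=(\lambda_t-tS_W)w_t$ for all $t\in I$. Therefore
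$$
\det\bigl(T+tS_W-\sqrt{1+t^2}\,\bigr)=0
$$
for $t\in I$, and by analyticity for all real $t$. But this operator is negative definite when $t$ is large and negative.
\end{proof}

\begin{proposition}\label{prop:four}
If $n=4$, there are no chords.
\end{proposition}

\begin{proof}
Suppose that $(y,u)$ is a chord. We first attach a frame to it, and then compare the rates at which this frame turns as either end moves.

\emph{Step 1.} We claim that the unit vector $e(y,u)$ along $P_u\nu$ does not depend on the supporting normal $\nu$ at $y$. Two normals cannot give opposite vectors, for then a positive combination of them would be a supporting normal parallel to $u$. So if the claim fails, then $u$ and two supporting normals span a $3$-dimensional space $N$. Applying Lemma~\ref{lem:watermelon} twice shows that all nonzero vectors of $N$ are singular at $y$. Let $w$ be a unit normal of $N$.

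For unit $v\in N$ near $u$, the points $y-hv$ form a piece of a $2$-sphere in $\Gamma$. So a supporting normal at $y-hv$ lies in $\spn\{v,w\}$, and it is not parallel to $v$. Hence $\xi\coloneqq\cos s\,v+\sin s\,w$ is singular at $y-hv$. By Lemma~\ref{lem:chord}, for small $s$ the point
$$
y-hv+h\xi=y+h\bigl((\cos s-1)v+\sin s\,w\bigr)
$$
lies in $\Gamma$, and $\xi$ is oblique there. For $s\ne0$ these points form a smooth hypersurface with normal $\xi$, which is a contradiction. This proves the claim. Since limits of supporting normals are supporting normals, $e$ is a continuous function on the set of chords.

\emph{Step 2.} Put $e\coloneqq e(y,u)$ and $w\coloneqq e(q,-u)$. By Lemma~\ref{lem:chord}, we may complete $u,e,w$ to an orthonormal basis by a vector $w^*$. For small $s,\varphi$ put
$$
u_s\coloneqq\cos s\,u+\sin s\,e,\quad q_s\coloneqq y-hu_s,\quad
v_\varphi\coloneqq\cos\varphi\,u+\sin\varphi\,w,\quad y_\varphi\coloneqq q+hv_\varphi.
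$$
By Lemma~\ref{lem:chord} and Step 1, there are continuous functions $\alpha,\beta$, vanishing at $0$, with
\begin{align*}
w_s&\coloneqq e(q_s,-u_s)=\cos\alpha(s)\,w+\sin\alpha(s)\,w^*,\\
e_\varphi&\coloneqq e(y_\varphi,v_\varphi)=\cos\beta(\varphi)\,e+\sin\beta(\varphi)\,w^*.
\end{align*}
The point $q_{s,\varphi}\coloneqq y_\varphi-h(\cos s\,v_\varphi+\sin s\,e_\varphi)$ is the far end of a chord, so it lies in $\Gamma$. With $\beta=\beta(\varphi)$, we have
$$
q_{s,\varphi}-q_s=h\bigl((1-\cos s)\,\varphi\,w-\sin s\,\beta\,w^*\bigr)+O(\varphi^2+\beta^2).
$$

Take any sequence $\varphi\to0$ along which $(\varphi,\beta)/|(\varphi,\beta)|$ converges, say to $(A,B)$. Put $Z\coloneqq(1-\cos s)Aw-\sin s\,Bw^*$, which is orthogonal to $u_s$. Each supporting normal at $q_s$ is a multiple of $u_s$ plus a positive multiple of $w_s$. So the supporting inequality at $q_s$ gives $\langle w_s,Z\rangle\le0$. Those at $q_{s,\varphi}$ give $\langle w_s,Z\rangle\ge0$ in the limit. Thus
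$$
A\tan(s/2)\cos\alpha(s)=B\sin\alpha(s)
$$
for all small $s$. Since $\alpha$ is continuous, $B\ne0$, and
\begin{equation}\label{eq:tan}
\tan\alpha(s)=\kappa\tan(s/2),\qquad\kappa\coloneqq A/B.
\end{equation}
In particular $\alpha$ is smooth and odd near $0$, with $\alpha'(0)=\kappa/2$. Hence $\kappa$ does not depend on the sequence, and $\varphi/\beta(\varphi)\to\kappa$. Reversing the chord shows that $\beta$ is smooth near $0$ as well. Consequently
\begin{equation}\label{eq:product}
2\alpha'(0)\beta'(0)=1.
\end{equation}

\emph{Step 3.} Apply Step 2 to the chord $(y,u_{s_0})$, for small $s_0$. It shows that $\alpha(s_0+s)-\alpha(s_0)$ is odd in $s$, so $\alpha''(s_0)=0$. Thus $\alpha(s)=\kappa s/2$. Comparing the cubic terms in \eqref{eq:tan} gives $\kappa^3=\kappa$, so $|\alpha'(0)|\le1/2$. Reversing the chord gives $|\beta'(0)|\le1/2$. This contradicts \eqref{eq:product}.
\end{proof}

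\section{Proof of Theorem \ref{thm:hd}}\label{sec:hd-proof}

By the last section $\mu$ has no oblique singular directions, so $g$ is real analytic on $D$ by Lemma~\ref{lem:g}. We will prove:

\begin{proposition}\label{prop:equation}
$\partial_tg*b=0$ on $D_r$.
\end{proposition}

Then $U$ is constant on $\interior(K)$ by Proposition~\ref{prop:analytic}, and it is continuous on $K$ \cite[Lem.~7.2]{ghl}. Mendez and Reichel \cite{mr} proved that a convex hypersurface in $\R^n$, $n\ge3$, is a sphere if the Newtonian potential of its area measure is constant on the body it bounds. So Theorem~\ref{thm:hd} follows.

Choose $\varepsilon>0$ so that each $O_E$ contains the closed ball of radius $3\varepsilon$ about $z(E)$. Call a plane $z+E^\perp$, $z\in E$, \emph{central} if $|z-z(E)|<2\varepsilon$. Every hyperplane which contains a central plane belongs to $D_{r+\varepsilon}$. Let $\eta$ be a smooth radial mollifier supported in the ball of radius $\varepsilon$, and put
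$$
F_\eta\coloneqq F*\eta,\qquad\Psi\coloneqq\partial_t\Lambda^{k-1}\Radon F_\eta.
$$
Up to a positive factor, $\Psi=\partial_tg*b*\Radon\eta$. So $\Psi$ is real analytic on the connected set $D_{r+\varepsilon}$. It suffices to show that $\Psi=0$ there. For then, letting $\eta$ tend to $\delta$, we get $\partial_tg*b=0$ on $D_{r+\varepsilon}$, and hence on $D_r$ by analyticity. We need two lemmas.

\begin{lemma}\label{lem:moments}
If $P$ is central, $Q$ is a polynomial, and $\alpha$ is a multi-index with $|\alpha|>\deg Q$, then $\int_PQ\,\partial^\alpha F_\eta=0$.
\end{lemma}

\begin{proof}
Let $f$ be a first derivative of $F_\eta$. By \eqref{eq:constant}, its integral over every central plane vanishes. Central planes form an open set. So for affine functions $Q_i$, vectors $v_i$, and small $s_1,\dots,s_m$,
$$
\int_Pf\Bigl(y+\sum_is_iQ_i(y)v_i\Bigr)\,dy=0.
$$
Differentiating once in each $s_i$ gives $\int_PQ_1\cdots Q_m\,\partial_{v_1}\cdots\partial_{v_m}f=0$. Such products span the polynomials of degree at most $m$.
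\end{proof}

The second lemma is a standard argument of Lusternik--Schnirelmann type, cf.\ \cite{gromov}.

\begin{lemma}\label{lem:level}
Let $M$ be a compact manifold, $\tau\colon M\to\R$ be continuous, and $\gamma$ be a cohomology class with $\gamma^2\ne0$. Then $\gamma$ restricts nontrivially to $M_t\coloneqq\{|\tau-t|<2\varepsilon\}$ for all $t$ in some open interval.
\end{lemma}

\begin{proof}
The sets $\{|\tau-j\varepsilon|<\varepsilon\}$, $j\in\mathbf Z$, cover $M$, and those with $j$ of one parity are disjoint. If $\gamma$ vanished on each, it would vanish on two open sets which cover $M$, and then $\gamma^2=0$. So it is nonzero on one of them, and that set lies in $M_t$ for $|t-j\varepsilon|<\varepsilon$.
\end{proof}

We apply this as follows. Fix $u\in\Sph^{n-1}$ and put $H_t\coloneqq\{\phi_u=t\}$. Let $M$ be the Grassmannian of $2$-dimensional subspaces $L\subset u^\perp$, oriented when $n$ is odd and unoriented when $n=4$. Put $\tau(L)\coloneqq\phi_u(z(L^\perp))$, and
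$$
z_t(L)\coloneqq z(L^\perp)+(t-\tau(L))u.
$$
The plane $z_t(L)+L$ lies in $H_t$, and it is central exactly when $L\in M_t$.

\begin{proof}[Proof of Proposition~\ref{prop:equation}]
\emph{Case (b).} Here $k$ is odd, $\dim M=2(k-1)$, and $\Psi=\pm\partial_t^k\Radon F_\eta$. Let $\Xi$ be the proper map $(L,y)\mapsto z_t(L)+y$ from the tautological plane bundle over $M$ to $H_t\cong\R^{k+1}$. For $f\in\C_c^\infty(H_t)$, integrate $\Xi^*(f\,d\mathrm{vol})$ along the fibers. The result is a closed $(k-1)$-form $\kappa_f$ on $M$, which is a version of the form introduced in \cite{ggs}.

The map $\Xi$ is properly homotopic to $(L,y)\mapsto tu+y$, and the compactly supported cohomology class of $f\,d\mathrm{vol}$ depends only on its integral. Hence
$$
[\kappa_f]=\Bigl(\int_{H_t}f\Bigr)\gamma,
$$
where $\gamma$ is Poincar\'e dual, up to sign, to $\{L:v\in L\}$ for a fixed unit vector $v\in u^\perp$. This submanifold is a sphere $\Sph^{k-1}$ whose normal bundle is isomorphic to its tangent bundle. Since $k-1$ is even, its self-intersection number is $\pm2$. So $\gamma^2\ne0$.

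In a local frame of the bundle, the derivatives of $\Xi$ along $M$ are affine in $y$. So each coefficient of $\kappa_f$ at $L$ is the integral of $f$ over $z_t(L)+L$ against a polynomial of degree at most $k-1$. Take $f\coloneqq\partial_u^kF_\eta|_{H_t}$. By Lemma~\ref{lem:moments}, $\kappa_f=0$ on $M_t$. By Lemma~\ref{lem:level}, it follows that $\partial_t^k\Radon F_\eta(u,t)=\int_{H_t}f=0$ for $t$ in an open interval, on which $(u,t)\in D_{r+\varepsilon}$. Since $u$ was arbitrary, $\Psi=0$ on $D_{r+\varepsilon}$.

\emph{Case (a).} Here $k=2$, and $\Psi$ is the Hilbert transform in $t$ of $\Radon f$, where $f\coloneqq\Delta F_\eta$. For a central plane $P=z+E^\perp$ and a unit vector $w\in E$, let $B(P,w)$ be the integral of $f$ over the half-hyperplane $P+[0,\infty)w$. Suppose that $P$ moves through central planes inside a fixed hyperplane, with $w$ its normal in that hyperplane. The derivative of $B$ is then the integral of $f$ over $P$ against an affine function, which vanishes by Lemma~\ref{lem:moments}. This is akin to the Gelfand--Graev formula for differences of Hilbert transforms \cite{gg}.

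Now $M=\mathbf{RP}^2$, and the generator of $H^1(M;\mathbf Z_2)$ has nonzero square. By Lemma~\ref{lem:level}, some $H_t$ contains a loop of central planes along which $w$ returns as $-w$. Hence
\begin{equation}\label{eq:even}
B(P,w)=B(P,-w)
\end{equation}
for one pair $(P,w)$. Applying small rigid motions to the loop shows that \eqref{eq:even} holds on an open set of pairs.

Fix a plane $P=z+E^\perp$ which occurs in this open set, and put $f_E\coloneqq(\pi_E)_*f$. Then $f_E$ vanishes near $z$, and $B(P,w)=\int_0^\infty f_E(z+sw)\,ds$. Since $\mu$ has no oblique singular directions, $v$ is not singular for $f$ at any point $x$ with $(v,\phi_v(x))\in D_{r+\varepsilon}$. Hence $f_E$ has no singular direction normal to a line through $z$ at any point of that line. Pushing forward in polar coordinates about $z$ shows that $B(P,\cdot)$ is real analytic on the unit circle of $E$. So \eqref{eq:even} holds for all $w$. Thus for every unit $v\in E$, up to a constant factor,
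$$
\Psi(v,\phi_v(z))=\mathrm{p.v.}\int_E\frac{f_E(z+x)}{\langle x,v\rangle}\,dx
=\mathrm{p.v.}\int_{\Sph^3\cap E}\frac{B(P,w)}{\langle w,v\rangle}\,dw=0.
$$
As $P$ varies in an open set, so do the hyperplanes which contain it. Hence $\Psi=0$ on $D_{r+\varepsilon}$.

\emph{Case (c).} If $\varepsilon$ was chosen small enough, there is a point $x_0$ and an open set of $(k+1)$-dimensional subspaces $E'$ such that $\pi_{E'}(K)$ contains the ball of radius $r+3\varepsilon$ about $\pi_{E'}x_0$. Let $E\subset E'$ be $k$-dimensional. The inversion formula for the Radon transform in $E$ \cite[Chap.~I]{helgason} gives
$$
(\pi_E)_*F_\eta(\pi_Ex)=c\int_{\Sph^{n-1}\cap E}\Lambda^{k-1}\Radon F_\eta(v,\phi_v(x))\,dv,\qquad c\ne0.
$$
By \eqref{eq:constant}, the left side is constant for $|x-x_0|<\varepsilon$. Differentiate in a direction $\xi\in E'$. We find that the even function $v\mapsto\langle\xi,v\rangle\Psi(v,\phi_v(x))$ on the unit sphere of $E'$ integrates to zero over every great hypersphere. By injectivity of the Funk transform \cite[Chap.~III]{helgason}, it vanishes. Varying $\xi$, $x$, and $E'$ shows that $\Psi$ vanishes on an open subset of $D_{r+\varepsilon}$, and hence on all of it.
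\end{proof}

\begin{note}
For even $n\ge6$, analyticity of $g$ was obtained from \eqref{eq:range} alone. The extra hypothesis in (c) enters only in Proposition~\ref{prop:equation}. In these dimensions $k-1$ is odd, so the real class $\gamma$ of Case (b) has zero square, and we have not found a substitute for the argument of Case (a).
\end{note}

\end{document}
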